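\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\varphi}

\title{The Lov\'asz--Plummer exponent of Klee graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Klee graph} is a cubic graph obtained from $K_4$ by repeatedly replacing a vertex with a triangle. Cygan, Pilipczuk and \v{S}krekovski [Discrete Math. Theor. Comput. Sci., 2013] proved that a Klee graph of order $n$ has $\Omega(2^{n/60})$ perfect matchings, and found Klee graphs with only $O(2^{n/17.285})$ of them.

We close this gap: the least number of perfect matchings is $\g^{n/12}$, where $\g$ is the golden ratio, up to a factor that grows more slowly than every iterated logarithm. The proof follows perfect matchings and $\lambda$-matchings together across $3$-cuts. We also extend the lower bound to all $3$-connected cubic graphs, with a correction term that depends on their $3$-cut decomposition.
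\end{abstract}

\section{Klee graphs and $\lambda$-matchings}\label{sec:one}

Terms that we leave undefined may be found in \cite{bm,lm}. Our graphs may have parallel edges, but no loops. We write $n(G)$, or just $n$, for the order of a graph $G$, and $\Phi(G)$ for its number of perfect matchings. The cubic graph of order two is denoted by $\Theta$, and $\g:=(1+\sqrt5)/2$.

Lov\'asz and Plummer \cite[Conjecture 8.1.8]{lp} conjectured that $\Phi$ is exponential in $n$ for $2$-connected cubic graphs. This was confirmed for bipartite graphs by Voorhoeve \cite{voo}, for planar graphs by Chudnovsky and Seymour \cite{cs}, and in general by Esperet, Kardo\v{s}, King, Kr\'al' and Norine \cite{ekkkn}, who obtained $\Phi\geqslant 2^{n/3656}$. It remains to find the correct exponent, and the smallest growth rate known to us occurs in the following class.

A \emph{Klee graph} is a graph obtained from $K_4$ by a sequence of operations, each of which replaces a vertex with a triangle. These are the planar duals of stacked triangulations. Esperet, Kr\'al', \v{S}koda and \v{S}krekovski \cite{ekss} showed that they satisfy $\Phi\geqslant 3n/4-6$. Jim\'enez and Kiwi \cite{jk} obtained $\Phi\geqslant3\g^{n/72}$ by counting ground states of the antiferromagnetic Ising model on the dual. The best earlier bound that we know of is $\Phi\geqslant 3\cdot2^{(n+12)/60}$ for $n\geqslant8$, due to Cygan, Pilipczuk and \v{S}krekovski \cite{cps}, who also constructed Klee graphs with $\Phi=O(2^{n/17.285})$. Our main result settles the question left open by these two estimates. As usual, $\log^*n$ is the number of times that the logarithm must be applied to $n$ to reach a number that is at most one.

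\begin{theorem}\label{thm:main}
Every Klee graph $G$ satisfies $\Phi(G)\geqslant3\g^{(n-4)/12}$, and $\Phi(G)\geqslant3\g^{(n+8)/12}$ if $n\geqslant18$. On the other hand, for each even $n\geqslant4$, some Klee graph of order $n$ satisfies
\[\Phi\leqslant \exp\big(O(2^{\log^*n})\big)\,\g^{n/12}.\]
\end{theorem}

Since $12/\log_2\g=17.285\ldots$, the growth rate of the examples in \cite{cps} is optimal. We prove the upper bound in Section~\ref{sec:few} and the lower bounds in Section~\ref{sec:sig}.

Our approach comes from the work of Raghul and Kothari \cite{rk}. For a vertex $r$ of a cubic graph, a \emph{$\lambda$-matching centered at $r$}, or an \emph{$r$-matching}, is a set of edges that meets $r$ three times and each remaining vertex once. The vertices at which one exists were studied by Chen, Lu and Zhang \cite{clz}. Raghul and Kothari bound the number of such vertices by treating perfect matchings and $\lambda$-matchings alike, as spanning subgraphs with odd degrees, and following them across small cuts by means of the fact below.

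\begin{lemma}[Parity Lemma]\label{lem:parity}
If $X$ is a set of vertices of odd degree in a graph, then the number of edges with exactly one end in $X$ has the same parity as $|X|$. \qed
\end{lemma}

They use this principle to decide whether $\lambda$-matchings exist; we shall use it to count them. To \emph{splice} two disjoint cubic graphs, delete one vertex from each, and join the two triples of loose edges in pairs. Splicing with $K_4$ replaces a vertex with a triangle, whereas splicing with $\Theta$ has no effect. We say that $G$ is \emph{assembled} from a list of cubic graphs if it is obtained from them by repeated splicing, each member being used once; $\Theta$ is assembled from the empty list. In particular, each Klee graph is assembled from copies of $K_4$.

\begin{proposition}\label{prop:root}
Let $G$ be assembled from a nonempty list, let $r\in V(G)$, and let $H$ be the member of the list that contains $r$. Then $G$ is obtained by splicing $H$, at each vertex $v\neq r$, with some graph $G_v$ at a vertex $r_v$, where the graphs $G_v$ are assembled from disjoint, possibly empty, sublists that cover the rest of the list.
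\end{proposition}
\begin{proof}
If $G=H$, let each $G_v$ be $\Theta$. Otherwise, $G$ is a splicing of graphs $G'$ and $G''$ assembled from shorter lists, with $r\in V(G')$. Apply induction to $G'$. The vertex of $G'$ at which the splicing takes place lies in one of the graphs $G'_v-r_v$. It suffices to splice this $G'_v$ with $G''$.
\end{proof}

In this situation, $n(G)-2=(n(H)-2)+\sum_v(n(G_v)-2)$, and we regard the edges of $H$ as edges of $G$. Let $M$ be a perfect matching or an $r$-matching of $G$. Each set $V(G_v)-r_v$ is odd, so by the Parity Lemma every vertex of $H$ has odd degree in $M\cap E(H)$. If $v\neq r$ has degree one, then $M$ induces a perfect matching of $G_v$; if it has degree three, then $M$ induces an $r_v$-matching. Conversely, once $M\cap E(H)$ is fixed, these completions may be chosen independently.

This suggests a definition. Let $e_1,e_2,e_3$ be the edges at $r$. The \emph{signature} of $(G,r)$ is the quadruple $P=(P_1,P_2,P_3;P_0)$, where $P_i$ counts the perfect matchings that contain $e_i$ for $i\in\{1,2,3\}$, and $P_0$ counts the $r$-matchings. Thus $\Phi(G)=P_1+P_2+P_3$. The signatures of $\Theta$ and $K_4$ are $L_0:=(1,1,1;0)$ and $L_1:=(1,1,1;1)$, respectively.

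\begin{lemma}\label{lem:rec}
In Proposition~\ref{prop:root}, let $H$ be $K_4$, with vertices $r,v_1,v_2,v_3$. Give the label $i$ to the edge $rv_i$ and to the edge disjoint from it. If the graphs spliced at $v_1,v_2,v_3$ have signatures $P,Q,R$ with respect to these labels, then the signature $S=:[P,Q,R]$ of $(G,r)$ is given by
\begin{align*}
S_1&=P_1Q_1R_1+P_0Q_3R_2, & S_2&=P_2Q_2R_2+P_3Q_0R_1,\\
S_3&=P_3Q_3R_3+P_2Q_1R_0, & S_0&=P_1Q_2R_3+P_0Q_0R_0.
\end{align*}
\end{lemma}
\begin{proof}
The spanning subgraphs of $K_4$ with all degrees odd are its three perfect matchings, its four stars, and $K_4$ itself. Those in which $rv_i$ is the only edge at $r$ are the perfect matching labelled $i$ and the star at $v_i$. Those in which $r$ has degree three are the star at $r$ and $K_4$. The eight terms count their completions.
\end{proof}

Recursions of this kind are not new; see \cite{cps,ekss,jk}. Our contribution is a potential that weighs $P_0$ against the product $P_1P_2P_3$, and that loses nothing in the exponent.

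By contracting shores of nontrivial $3$-cuts, one sees that each $3$-connected cubic graph is assembled from $3$-connected cubic graphs that have no such cuts. The following extension of our lower bound applies to this list, as well as to any coarser one. It is proved in Section~\ref{sec:gen}.

\begin{theorem}\label{thm:gen}
Let $G$ be assembled from a list of $3$-connected cubic graphs of order four or more. Let $b'$ be the number of bipartite members of the list, and let $\beta^\circ$ be the total order of its nonbipartite members other than $K_4$. Then
\[\Phi(G)\geqslant3\g^{(n-4-20b'-6\beta^\circ)/12}.\]
\end{theorem}

Hence no sequence of graphs with $b'+\beta^\circ=o(n)$ has growth rate below $\g^{1/12}$. We do not determine whether $\g^{1/12}$ is the least growth rate among all $2$-connected cubic graphs.

\section{Klee graphs with few perfect matchings}\label{sec:few}

The \emph{size} of a cubic graph is $k:=(n-2)/2$. In Lemma~\ref{lem:rec}, the size of $G$ exceeds the sum of the sizes of the three spliced graphs by one. Every graph built from copies of $\Theta$ by one or more applications of that construction is a Klee graph: read from the last application to the first, each one replaces a vertex with a triangle.

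\begin{proposition}\label{prop:upper}
For each even $n\geqslant4$, some Klee graph of order $n$ has at most $\exp(O(2^{\log^*n}))\,\g^{n/12}$ perfect matchings.
\end{proposition}
\begin{proof}
We consider rooted Klee graphs of size $k$ whose signatures have the form $P=(a,b,1;d)$ with $1\leqslant b,d\leqslant a$ and $k\leqslant ab$. One of them is $K_4$. Define the \emph{excess} of such a graph to be $e:=(a+d/\g)\,b\,\g^{-k/2}$. Both operations below preserve the stated conditions.

\emph{Extension} yields $[P,L_1,L_0]=(a+d,b+1,1;a)$, of size $k+2$. It multiplies $a+d/\g$ by exactly $\g$, and hence it multiplies the excess by $(b+1)/b$.

\emph{Doubling} yields $[(b,a,1;d),P,L_0]=(x,x,1;b^2)$, of size $2k+1$, where $x:=ab+d$. Note that $k<x\leqslant2ab$. The new excess is at most $\g x^2\g^{-k-1/2}\leqslant4\sqrt\g\,e^2$. Consequently, after a doubling and at most $3x$ extensions, the excess is at most $16\sqrt\g\,e^2\leqslant21e^2$.

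Let $G_0:=K_4$. Given $G_i$, with parameters $k_i,x_i,e_i$, obtain $G_{i+1}$ by a doubling and $x_i$ extensions. Since $21e_0=21\sqrt\g<27$, induction gives $21e_i\leqslant27^{2^i}$. Moreover, $k_{i+1}=2k_i+1+2x_i$ and $x_{i+1}\geqslant\g^{x_i}$, so $i\leqslant\log^*k_i+O(1)$. By doubling $G_i$ and extending at most $3x_i$ times, we reach every odd size from $2k_i+1$ to $2k_{i+1}-1$. Thus each odd size $k$ is attained with excess $e\leqslant\exp(O(2^{\log^*k}))$.

Now combine three copies of such a graph, with signatures $(a,b,1;d)$, $(1,a,b;d)$ and $(b,1,a;d)$. By Lemma~\ref{lem:rec}, the resulting Klee graph, of order $n=6k+4$, satisfies
\[\Phi=3(a+d)b\leqslant6ab\leqslant6e\,\g^{(n-4)/12}.\]
This deals with $n\equiv10\pmod{12}$. The signature at a vertex $r$ of a triangle has the form $S=[P,L_0,L_0]$, so $S_0\leqslant S_1$. Replacing $r$ with a triangle creates $S_0$ additional perfect matchings, and so at most doubles $\Phi$. At most five such replacements yield any other even order above ten.
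\end{proof}

\section{Signatures of Klee graphs}\label{sec:sig}

From now on, a \emph{signature} is any quadruple of integers $P$ with $P_1,P_2,P_3\geqslant1$ and $P_0\geqslant0$. It \emph{dominates} another if it is at least as large in every coordinate. The operation $[P,Q,R]$ is monotone. It is also symmetric: permuting its three arguments, and the indices $1,2,3$ in the same way, merely permutes $S_1,S_2,S_3$.

We aim to bound $\pi(P):=P_1P_2P_3$. For $S=[P,Q,R]$ we have $\pi(S)=\Gamma\,\pi(P)\pi(Q)\pi(R)$, where
\[\Gamma:=(1+X)(1+Y)(1+Z),\quad X:=\frac{P_0Q_3R_2}{P_1Q_1R_1},\quad Y:=\frac{P_3Q_0R_1}{P_2Q_2R_2},\quad Z:=\frac{P_2Q_1R_0}{P_3Q_3R_3}.\]
This notation remains in force throughout the section. All the growth of $\pi$ comes from $\lambda$-matchings, so our potential discounts $\pi$ when they are scarce. Let $t:=\g^{-2}$. For $i\in\{1,2,3\}$ and $I\subseteq\{1,2,3\}$, define
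\[m_i(P):=\Big(\frac{\g P_0}{P_i}\Big)^t,\qquad m_I(P):=\min\big(\{1\}\cup\{m_i(P):i\in I\}\big),\qquad W_I(P):=\g^{|I|-3}\,\pi(P)\,m_I(P).\]
Let $W:=\max_IW_I$ and $V:=W_{\{1,2,3\}}$. Both are symmetric in $P_1,P_2,P_3$. Both are nondecreasing in all four coordinates, since each $W_I$ is a minimum of monomials with nonnegative exponents. Furthermore,
\begin{equation}\label{eq:basic}
\g^{-3}\pi\leqslant W\leqslant\pi,\qquad\text{and}\qquad W\leqslant\pi/\g\ \text{ whenever }W\neq V.
\end{equation}
As $\g^{-1}+\g^{-2}=1$, the weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
1+x\geqslant\g\,(\g x)^t\qquad\text{for all }x\geqslant0.
\end{equation}

We need three estimates for the potential of $S$. In the first two, $R=L_0$; thus $Z=0$ and $S_0=P_1Q_2$.

\begin{lemma}\label{lem:two}
If $S=[P,Q,L_0]$, then $W(S)\geqslant\g^{-2}W(P)W(Q)$.
\end{lemma}
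\begin{proof}
If $W(P)\neq V(P)$ or $W(Q)\neq V(Q)$, this follows from \eqref{eq:basic}. Otherwise, observe that $XYS_0/S_3=P_0Q_0/(P_2Q_1)$. By \eqref{eq:amgm}, $\Gamma m_3(S)\geqslant m_2(P)m_1(Q)$. Since also $\Gamma\geqslant1$, we get $W_{\{3\}}(S)\geqslant\g^{-2}V(P)V(Q)$.
\end{proof}

The next estimate is better when $Q_1,Q_2,Q_3$ are close to one another. Define
\[\rho(Q):=\frac{\min\{Q_1,Q_2,Q_3\}}{Q_1},\quad f(\rho):=\Big(1+\frac\rho\g\Big)^{1-t}(\g\rho)^t,\quad h(y):=\min\{1+y,\ \g^t(1+y)^{1-t}\}.\]
The functions $f$ and $h$ are increasing, $f(1)=\g$, and $h(y)=1+y$ for $0\leqslant y\leqslant1/\g$.

\begin{lemma}\label{lem:step}
If $S=[P,Q,L_0]$, then $W(S)\geqslant W(P)\,\pi(Q)\,f(\rho(Q))\,h(Y)$.
\end{lemma}
\begin{proof}
Write $\rho:=\rho(Q)$, $f:=f(\rho)$ and $g:=1+\rho/\g$. Since $\rho\leqslant1$, we have $\g\rho\leqslant g\leqslant\g$; hence $f\leqslant g$ and $f\leqslant\g\rho^t$. Choose $I$ with $W(P)=W_I(P)$, and let $\mu:=m_I(P)$, $J:=I\cup\{1\}$ and $\varepsilon:=|J|-|I|$. We first show that
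\begin{equation}\label{eq:claim}
\g^\varepsilon(1+X)^\alpha\geqslant g^\alpha\mu\qquad\text{for }0<\alpha\leqslant1.
\end{equation}
This is clear if $\varepsilon=1$. Otherwise $1\in I$, so $\mu\leqslant u^t$, where $u:=\min\{1,\g P_0/P_1\}$. By the inequality of means, and since $\rho/(\g+\rho)\leqslant t$,
\[1+X\geqslant1+u\rho/\g\geqslant g\,u^{\rho/(\g+\rho)}\geqslant g\mu.\]
As $\mu\leqslant1$, this proves \eqref{eq:claim}.

We now bound each term in the minimum that defines $m_J(S)$. From \eqref{eq:claim},
\[\g^\varepsilon\Gamma\geqslant f\mu(1+Y)\qquad\text{and}\qquad\g^\varepsilon\Gamma m_1(S)=\g^\varepsilon(1+X)^{1-t}\Big(\frac{\g Q_2}{Q_1}\Big)^t(1+Y)\geqslant f\mu(1+Y).\]
Applying \eqref{eq:amgm} to $1+X$, we also obtain
\begin{align*}
\Gamma m_2(S)&\geqslant\g\Big(\frac{\g Q_3}{Q_1}\Big)^tm_2(P)(1+Y)^{1-t}\geqslant f\mu\,\g^t(1+Y)^{1-t}&&\text{if }2\in I,\\
\Gamma m_3(S)&\geqslant\g\Big(\frac{\g Q_2}{Q_1}\Big)^tm_3(P)(1+Y)\geqslant f\mu(1+Y)&&\text{if }3\in I.
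\end{align*}
Thus $\g^\varepsilon\Gamma m_J(S)\geqslant f\mu h(Y)$, which is the desired bound on $W_J(S)$.
\end{proof}

\begin{lemma}\label{lem:three}
If $S=[P,Q,R]$, then
\[V(S)\geqslant\g^{2+t}V(P)V(Q)V(R)\qquad\text{and}\qquad W(S)\geqslant\min\{\g^{2+t},\g\Gamma\}\,W(P)V(Q)V(R).\]
\end{lemma}
\begin{proof}
We use $S_0\geqslant P_1Q_2R_3$. Applying \eqref{eq:amgm} to all three factors of $\Gamma$, and then to each pair of them, we find that
\begin{align*}
\Gamma&\geqslant\g^3m_1(P)m_2(Q)m_3(R),&\Gamma m_1(S)&\geqslant\g^{2+t}m_3(Q)m_2(R),\\
\Gamma m_2(S)&\geqslant\g^{2+t}m_3(P)m_1(R),&\Gamma m_3(S)&\geqslant\g^{2+t}m_2(P)m_1(Q).
\end{align*}
The first assertion follows. For the second, choose $I$ with $W(P)=W_I(P)$. Let $J$ contain $1$, contain $2$ precisely if $3\in I$, and contain $3$ precisely if $2\in I$. If $1\in I$, then $|J|=|I|$, and the four inequalities give the required bound on $W_J(S)$. If $1\notin I$, then $|J|=|I|+1$, and the last three suffice.
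\end{proof}

We now attach an integer $k$, its \emph{size}, to each signature; the size of $[P,Q,R]$ is $k_P+k_Q+k_R+1$. For a signature $P$ of size $k$, let
\[w(P):=\frac{W(P)}{\g^{(k+5)/2}},\qquad v(P):=\frac{V(P)}{\g^{(k+5)/2}},\qquad s(P):=\frac{\pi(P)f(\rho(P))}{\g^{(k+1)/2}}.\]
In these terms, Lemmas~\ref{lem:two}, \ref{lem:step} and \ref{lem:three} read as follows.
\begin{align}
w(S)&\geqslant w(P)\,w(Q)&&\text{if }R=L_0\text{ has size }0,\label{eq:two}\\
w(S)&\geqslant w(P)\,s(Q)\,h(Y)&&\text{if }R=L_0\text{ has size }0,\label{eq:step}\\
v(S)&\geqslant27.4\,v(P)\,v(Q)\,v(R),\label{eq:vvv}\\
w(S)&\geqslant\min\{27.4,\,14.1\,\Gamma\}\,w(P)\,v(Q)\,v(R).\label{eq:wvv}
\end{align}

A signature is \emph{rich} if $w\geqslant1$. We shall see that richness propagates, but the smallest Klee graphs do not have it. To account for them, we call a signature \emph{basic} if it appears in Table~\ref{tab:basic}, with the size shown there, up to a permutation of its first three coordinates. The \emph{ladders} are the basic signatures $L_j:=(F_{j+1},1,1;F_j)$, of size $j\leqslant6$, and their permutations; here $F_0=0,F_1=1,F_2=1,\ldots$ are the Fibonacci numbers. A signature is \emph{good} if it is rich, or if it dominates a basic signature of the same size.

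\begin{table}[ht]
\centering
$\begin{array}{c|r|l|l||c|r|l|l||c|c|l|l}
k&&v&s&k&&v&s&k&&v&s\\\hline
0&(1,1,1;0)&0&1.272&3&A=(2,2,1;1)&.538&1.664&7&(4,4,1;3)&.891&1.8\\
1&(1,1,1;1)&.236&1&4&B=(3,2,1;1)&.543&1.597&7&(5,4,1;2)&.943&2.0\\
2&(2,1,1;1)&.342&1.058&5&C=(4,2,1;2)&.665&1.460&7&(5,5,1;1)&.905&2.5\\
3&(3,1,1;2)&.437&1.016&5&D=(3,3,1;1)&.641&1.884&4&(2,2,2;1)&.846&3.8\\
4&(5,1,1;3)&.567&1.048&6&(6,2,1;3)&.784&1.434&5&(3,2,2;1)&.854&3.6\\
5&(8,1,1;5)&.721&1.073&6&(4,3,1;2)&.784&1.722&6&(5,2,2;1)&.921&3.6\\
6&(13,1,1;8)&.920&1.120&6&(4,4,1;1)&.802&2.296&&&&
\end{array}$
\caption{The basic signatures, with lower bounds on $v$ and $s$ that hold for every permutation}\label{tab:basic}
\end{table}

Every basic signature has $s\geqslant1$, and $f\leqslant\g$. This, together with \eqref{eq:basic}, yields the following.

\begin{proposition}\label{prop:good}
Every good signature of size $k$ satisfies $\pi\geqslant\g^{(k-1)/2}$. \qed
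\end{proposition}

Our goal is to show that goodness is preserved. We begin with the case that drives the induction.

\begin{proposition}\label{prop:rich}
If each of $P,Q,R$ is rich or basic, and at least one is rich, then $S=[P,Q,R]$ is rich.
\end{proposition}
\begin{proof}
First suppose that one of them is the basic signature $L_0$. By symmetry, we may assume that $R=L_0$ and that $P$ is rich. We apply \eqref{eq:two} if $Q$ is rich, and \eqref{eq:step} if $Q$ is basic.

Otherwise, each basic signature among the three has $v\geqslant.236$. If two of the three are rich with $W\neq V$, then \eqref{eq:basic} gives $W(S)\geqslant\g^{-1}W(P)W(Q)W(R)$, so $w(S)\geqslant.236\,\g^{7/2}>1$. We may therefore assume that $P$ is rich, and that each of $Q$ and $R$ is basic or has $v\geqslant1$. Now we apply \eqref{eq:wvv}. Unless $Q=R=L_1$, we get $w(S)\geqslant14.1\cdot.236\cdot.342>1$. If $Q=R=L_1$, then $YZ=1$ and $\Gamma\geqslant4$, so $w(S)\geqslant27.4\cdot.236^2>1$.
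\end{proof}

What remains is a finite problem, which we divide into two parts.

\begin{proposition}\label{prop:noL0}
If $P,Q,R$ are basic, and none is $L_0$, then $S=[P,Q,R]$ is good.
\end{proposition}
\begin{proof}
By \eqref{eq:vvv} and Table~\ref{tab:basic}, $S$ is rich except possibly in two situations, up to symmetry.

In the first, $Q=R=L_1$ and $P$ has size at most five. Then $S=(x,y,y;x)$, where $x:=P_1+P_0\geqslant2$ and $y:=P_2+P_3\geqslant2$, and its size is $k=k_P+3$. If $P=L_1$, then $S$ dominates $(2,2,2;1)$. Otherwise $5\leqslant k\leqslant8$, and Table~\ref{tab:basic} shows that $x+y\geqslant k$. Hence
\[V(S)\geqslant xy\min\{y,\g x\}\geqslant2xy\geqslant4(k-2)>\g^{(k+5)/2}.\]

In the second, $R=L_1$, and $P$ and $Q$ are ladders of sizes two and two, or two and three. Each of them dominates a permutation of $L_2$. For the nine pairs of permutations of $L_2$, Lemma~\ref{lem:rec} gives a permutation of one of $(5,3,2;3)$, $(3,3,2;5)$, $(4,3,2;3)$, $(5,3,3;2)$ and $(4,3,3;2)$. All of these dominate $(3,3,2;2)$. Thus $V(S)\geqslant18>\g^6$, and $S$ is rich because its size is at most seven.
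\end{proof}

\begin{proposition}\label{prop:L0}
If $P$ and $Q$ are basic, then $S=[P,Q,L_0]$ is good.
\end{proposition}
\begin{proof}
Here $Y=P_3Q_0/(P_2Q_2)$. We may exchange $P$ and $Q$, provided we exchange the indices $1$ and $2$. Say that $Q$ is \emph{aligned} if it is a ladder with $Q_1\geqslant Q_2,Q_3$, and that $P$ is aligned if it is a ladder with $P_2\geqslant P_1,P_3$. Below, the letters $A,B,C,D$ of Table~\ref{tab:basic} also stand for the permutations of those signatures.

\medskip\noindent\emph{Case 1: neither $P$ nor $Q$ is a ladder.} We show that $S$ is rich by means of \eqref{eq:step}. If one of the two is none of $A,B,C,D$, take it to be $P$; then $w(S)\geqslant.784\cdot1.434>1$. Failing that, if one is $D$, take it to be $Q$; then $w(S)\geqslant.538\cdot1.884>1$. Failing that, if one is $C$, take it to be $P$; then $Y\geqslant\frac1{12}$ and $w(S)\geqslant.665\cdot1.460\cdot\frac{13}{12}>1$.

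Finally, let $P,Q\in\{A,B\}$. If $Q_2\leqslant2$, then $Y\geqslant\frac16$ and $w(S)\geqslant.538\cdot1.597\cdot\frac76>1$. If $Q_2=3$, then $Q=B$ and $\rho(Q)\geqslant\frac12$, so $s(Q)\geqslant1.96$ and again $w(S)>1$.

\medskip\noindent\emph{Case 2: one of $P$ and $Q$ is a ladder, but neither is aligned.} We may assume that $Q$ is a ladder, of size $j\geqslant2$, and that $P$ is not a smaller ladder. As $Q_1=1$, we have $\rho(Q)=1$. Thus $s(Q)\geqslant1.572$, and $s(Q)\geqslant1.854$ if $j\geqslant3$. Also, $Y\geqslant P_3/(2P_2)$.

Suppose that $P$ is a ladder, so that $P_2=1$ and $Y\geqslant\frac12$. If its size is three or more, then \eqref{eq:step} gives $w(S)\geqslant.437\cdot1.572\cdot\frac32>1$. Otherwise $S$ has size five, and it is one of $(3,3,1;4)$, $(4,2,2;2)$, $(2,4,2;2)$ and $(3,3,4;1)$. Each of these dominates $C$ or $D$.

Suppose that $P$ is not a ladder. If it is neither $A$ nor $B$, then $w(S)\geqslant.641\cdot1.572>1$. Otherwise $Y\geqslant\frac16$, and \eqref{eq:step} shows that $S$ is rich whenever $j\geqslant3$ or $Y\geqslant\frac14$. This leaves only $P=(2,3,1;1)$ and $Q=(1,2,1;1)$. Then $S=(3,7,1;4)$ has size seven, and $V(S)>20>\g^6$.

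\medskip\noindent\emph{Case 3: one of $P$ and $Q$ is aligned.} We may assume that $Q=(F_{j+1},1,1;F_j)$. Writing $P=(a,b,c;d)$, we have
\[S=(aF_{j+1}+d,\ b+cF_j,\ c;\ a).\]
We may assume that $b\geqslant c$, since the outcome for the other order of $b$ and $c$ dominates a permutation of this one. If $P=(1,F_{i+1},1;F_i)$, then exchanging $i$ and $j$ only permutes $S$, so in that event we may also assume that $j\leqslant i$.

Let $s_j$ be the bound on $s(L_j)$ in Table~\ref{tab:basic}. By \eqref{eq:step}, $S$ is rich if
\begin{equation}\label{eq:test}
v(P)\,s_j\,h(cF_j/b)\geqslant1.
\end{equation}
The left side is nondecreasing in $j$ for $j\geqslant1$. This is evident except from $j=2$ to $j=3$; there, as $c/b\geqslant\frac1{13}$, the last factor is multiplied by at least $(15/14)^{1-t}>s_2/s_3$.

Table~\ref{tab:cases} displays $S$ in every remaining case in which \eqref{eq:test} fails, and each displayed signature is good. To see that nothing is missing, one tests \eqref{eq:test} at the first omitted $j$ in each row that does not end with $j=i$, and at $j=0$ and $j=1$ for each $P$ that has no row. The latter are $(13,1,1;8)$ and the seven signatures with $v\geqslant.802$ that are not ladders. Apart from $h(y)=1+y$ for $y\leqslant\frac12$, these tests need only $h(\frac23)>1.647$, $h(1)>1.844$, $h(2)>2.369$ and $h(3)>2.830$.
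\end{proof}

\begin{table}[ht]
\centering
$\begin{array}{c|c||l|l|l|l|l}
k_P&P&j=0&j=1&j=2&j=3&j=4\\\hline
0&(1,1,1;0)&(1,1,1;1)&&&&\\
1&(1,1,1;1)&(2,1,1;1)&(2,2,1;1)&&&\\
2&(1,2,1;1)&(2,2,1;1)&(2,3,1;1)&(3,3,1;1)&&\\
3&(1,3,1;2)&(3,3,1;1)&(3,4,1;1)&(4,4,1;1)&(5,5,1;1)&\\
4&(1,5,1;3)&(4,5,1;1)&(4,6,1;1)&(5,6,1;1)&(6,7,1;1)^{24}&(8,8,1;1)^{34}\\
5&(1,8,1;5)&(6,8,1;1)&(6,9,1;1)&(7,9,1;1)^{32}&(8,10,1;1)^{39}&\\
6&(1,13,1;8)&(9,13,1;1)&(9,14,1;1)^{55}&&&\\\hline
2&(2,1,1;1)&(3,1,1;2)&(3,2,1;2)&(5,2,1;2)&(7,3,1;2)&\\
3&(3,1,1;2)&(5,1,1;3)&(5,2,1;3)&(8,2,1;3)&&\\
4&(5,1,1;3)&(8,1,1;5)&&&&\\
5&(8,1,1;5)&(13,1,1;8)&&&&\\\hline
3&(2,2,1;1)&(3,2,1;2)&(3,3,1;2)&(5,3,1;2)&&\\
3&(1,2,2;1)&(2,2,2;1)&(2,4,2;1)&&&\\
4&(3,2,1;1)&(4,2,1;3)&(4,3,1;3)&(7,3,1;3)^{18}&&\\
4&(2,3,1;1)&(3,3,1;2)&(3,4,1;2)&(5,4,1;2)&(7,5,1;2)^{26}&\\
4&(1,3,2;1)&(2,3,2;1)&(2,5,2;1)&(3,5,2;1)^{19}&&\\
5&(4,2,1;2)&(6,2,1;4)&(6,3,1;4)^{18}&&&\\
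5&(2,4,1;2)&(4,4,1;2)&(4,5,1;2)&(6,5,1;2)^{23}&&\\
5&(1,4,2;2)&(3,4,2;1)^{16}&(3,6,2;1)^{21}&&&\\
5&(3,3,1;1)&(4,3,1;3)&(4,4,1;3)&(7,4,1;3)^{24}&&\\
5&(1,3,3;1)&(2,3,3;1)^{14.2}&&&&\\
6&(6,2,1;3)&(9,2,1;6)^{18}&&&&\\
6&(2,6,1;3)&(5,6,1;2)&(5,7,1;2)^{26}&(7,7,1;2)^{36}&&\\
6&(1,6,2;3)&(4,6,2;1)^{29}&&&&\\
6&(4,3,1;2)&(6,3,1;4)^{18}&&&&\\
6&(3,4,1;2)&(5,4,1;3)&(5,5,1;3)^{24}&&&\\
6&(1,4,3;2)&(3,4,3;1)^{25}&&&&
\end{array}$
\caption{The signatures $S=[P,L_j,L_0]$, of size $k_P+j+1$. An entry without a superscript dominates a basic signature of its size. A superscript is a lower bound on $V(S)$ which shows that $S$ is rich; the thresholds for sizes $6,7,8,9$ are below $14.11$, $17.95$, $22.83$, $29.04$, respectively.}\label{tab:cases}
\end{table}

We can now complete the proof of our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. By monotonicity and Propositions~\ref{prop:rich}, \ref{prop:noL0} and \ref{prop:L0}, the signature $[P,Q,R]$ is good whenever $P$, $Q$ and $R$ are good. The signature of $\Theta$ is basic. By Proposition~\ref{prop:root}, Lemma~\ref{lem:rec} and induction, every rooted graph assembled from copies of $K_4$ has a good signature $S$ of size $k=(n-2)/2$.

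Now $\Phi=S_1+S_2+S_3\geqslant3\pi(S)^{1/3}$, so Proposition~\ref{prop:good} yields $\Phi\geqslant3\g^{(n-4)/12}$. If $n\geqslant18$, then there is no basic signature of size $k$. Hence $S$ is rich, $\pi(S)\geqslant\g^{(k+5)/2}$, and $\Phi\geqslant3\g^{(n+8)/12}$.
\end{proof}

\section{Signatures of $3$-connected cubic graphs}\label{sec:gen}

To prove Theorem~\ref{thm:gen}, we need a substitute for Lemma~\ref{lem:rec} when $H$ is not $K_4$. It rests on two known results. The first is a standard consequence of Edmonds' description \cite{edm} of the perfect matching polytope; it is also applied to $3$-cuts in \cite{ekkkn}.

\begin{theorem}\label{thm:edm}
Every $2$-connected cubic graph has a probability distribution on its perfect matchings under which each edge has probability $1/3$.
\end{theorem}

The second is a special case of an inequality of Gurvits \cite{gur}.

\begin{theorem}\label{thm:gur}
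If $N$ is a nonnegative $\nu\times\nu$ matrix, where $\nu\geqslant3$, with at most three nonzero entries in each column, then
\[\operatorname{per}N\geqslant\frac29\Big(\frac49\Big)^{\nu-3}\inf_{x_1,\ldots,x_\nu>0}\ \prod_{i=1}^\nu\frac{(Nx)_i}{x_i}.\]
\end{theorem}

\begin{lemma}\label{lem:piece}
In Proposition~\ref{prop:root}, suppose that all members of the list are $3$-connected, and that $H$ has order $2\nu\geqslant6$. Let $S$ and $P^v$ be the signatures of $(G,r)$ and $(G_v,r_v)$, respectively, and let $\Pi:=\prod_{v\neq r}\pi(P^v)$. Then $\pi(S)\geqslant\Pi$. If $H$ is bipartite, then $\pi(S)\geqslant\g^{(3\nu-1)/2}\,\Pi$.
\end{lemma}
\begin{proof}
Give each edge $e$ of $H$ a weight: the product, over its ends $v\neq r$, of the number of perfect matchings of $G_v$ that contain $e$. The product of all the weights is $\Pi$. A perfect matching $M$ of $H$ has $\omega(M)$ completions in $G$, where $\omega(M)$ is the product of the weights of its edges. Let $M$ be distributed as in Theorem~\ref{thm:edm}. Then $\log S_i\geqslant\mathbb E[\log\omega(M)\mid e_i\in M]$ for each edge $e_i$ at $r$. Summing over $i$, we get $\log\pi(S)\geqslant3\,\mathbb E[\log\omega(M)]=\log\Pi$.

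Now let $H$ be bipartite. Divide the weight of each $e_i$ by $S_i$, and let $N$ be the resulting weighted biadjacency matrix. Then $\operatorname{per}N\leqslant3$. By the inequality of means, applied to each row, the infimum in Theorem~\ref{thm:gur} is at least $3^\nu(\Pi/\pi(S))^{1/3}$. It follows that $\pi(S)\geqslant8\,(64/27)^{\nu-3}\,\Pi$. This suffices, as $8>\g^4$ and $64/27>\g^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We assign to the signature of an assembled graph the size $k:=(n-2)/2-10b'-3\beta^\circ$, which may be negative. We prove, by induction on the length of the list, that this signature is good. This holds for $\Theta$. Otherwise, we apply Proposition~\ref{prop:root}, and let $K$ be the sum of the sizes assigned to the signatures $P^v$.

If $H=K_4$, then $k=K+1$, and the claim follows as in the proof of Theorem~\ref{thm:main}. So let $H$ have order $2\nu\geqslant6$. By Proposition~\ref{prop:good}, $\Pi\geqslant\g^{(K-2\nu+1)/2}$. If $H$ is nonbipartite, then $k=K-5\nu-1$, so \eqref{eq:basic} and Lemma~\ref{lem:piece} give
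\[W(S)\geqslant\g^{(K-2\nu-5)/2}\geqslant\g^{(k+5)/2}.\]
If $H$ is bipartite, then $k=K+\nu-11$, and they give $W(S)\geqslant\g^{(K+\nu-6)/2}=\g^{(k+5)/2}$. In both cases $S$ is rich, which completes the induction. Finally, Proposition~\ref{prop:good} yields $\Phi(G)\geqslant3\pi(S)^{1/3}\geqslant3\g^{(k-1)/6}$, as required.
\end{proof}

\end{document}
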